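# Power Broadening Bounds the Photon Indistinguishability of Quantum Emitters in Hexagonal Boron Nitride

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coherence of quantum emitters in hexagonal boron nitride (hBN) is often judged from resonant linewidths and saturation curves. The interpretation of these data depends on a model of spectral diffusion. Here, we derive bounds that hold for arbitrarily large and arbitrarily fast frequency fluctuations, at finite laser power. Among all stationary noises with a given weak-probe lineshape, frozen noise gives the least fluorescence at every detuning and power. Under detailed balance, which covers any set of independent two-state charge traps, the usual saturation hyperbola gives the most. The area of one calibrated, power-broadened line then bounds the Hong–Ou–Mandel visibility of successive photons from both sides. The upper bound is optimal up to an exponentially small term, and the lower bound is optimal to leading order at long delays and high visibility. These theoretical results turn resonant count rates into a quantitative test of processing-induced decoherence.

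**Main text**

Photonic quantum technologies need single photons that interfere with each other. In a solid, fluctuating charges shift the frequency of an emitter and can destroy this interference. The B-center in hBN is a useful case, because it can be positioned with an electron beam and emits reproducibly at 436 nm [1,2].

Horder et al. [3] found that processing broadens B-centers. Their photoluminescence excitation (PLE) linewidths were 0.88 GHz in pristine hBN, 1.15 GHz after annealing and 14.92 GHz after carbon doping, against a lifetime limit of about 80 MHz. From the Lorentzian lineshapes, they proposed spectral diffusion faster than spontaneous emission. Other B-center experiments, using hole burning [4], photon correlations [5–7] and two-photon interference [8], found nearly lifetime-limited coherence at short times beneath much broader lines. Ramsey interference has also been observed recently [9].

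However, the link between PLE data and interference still rests on chosen noise models. The closest work is that of Gérard et al. [6], who described B-center power broadening by averaging over a static frequency distribution, as in the classical theory of inhomogeneous saturation [10]. Other treatments use particular jump or diffusion processes [11,12], or relate visibility to white dephasing plus Gaussian noise [13,14]. Noise with a finite correlation time is known to change saturation behavior [15]. A Lorentzian line can also occur at any fluctuation rate [16].

Here we show that no such choice is needed. The static model of Ref. [6] and the fitting functions of Ref. [3] are the two extremes of an exact band. The position of an emitter in this band bounds its photon indistinguishability, without photon correlations or a fitted lineshape.

We consider a two-level emitter with lifetime $T_1$, and set $T_1=1$, so the lifetime-limited linewidth is 1. Its frequency offset $\delta(t)$ is a classical process that does not depend on the emitter state. The accumulated phase is $\varphi(t)=\int_0^t\delta$. Three classes of noise are used:

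i) *Stationary*: $\varphi$ is continuous and has stationary increments.

ii) *Reversible*: $\delta$ is any function of a stationary finite Markov chain obeying detailed balance, or $\varphi$ is a limit in distribution of such phases. This includes white dephasing, Ornstein–Uhlenbeck diffusion, random jumps and their independent sums. It includes any set of independent two-state traps, with linear or quadratic Stark shifts. The switching may be light-induced, since every stationary two-state chain obeys detailed balance.

iii) *Frozen*: $\delta$ is random but constant in time.

Let the laser have detuning $\Delta$ and Rabi frequency $\Omega$, and put

$$s=2\Omega^2,\qquad r=\sqrt{1+s}.$$

The count rate is proportional to the mean excited population $n(\Delta)$. Define the probability measure $\nu$ by $\mathbb E\,e^{-i[\varphi(t)-\varphi(0)]}=\int e^{-ixt}\nu(dx)$. The weak-probe lineshape, which is the part of $n$ linear in $s$, is

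$$n_1(\Delta)=\frac s2\int\frac{\nu(dx)}{1+4(x-\Delta)^2}.$$

Its area is $\pi s/4$ for every noise. We normalize the area of the saturated line to this value:

$$A=\frac{4}{\pi s}\int n(\Delta)\,d\Delta .$$

The first result needs only stationarity. All proofs are in the Methods.

**Theorem 1.** *For every stationary noise, every $\Delta$ and every $s>0$,*

$$n(\Delta)\ \ge\ n_f(\Delta)=\frac s2\int\frac{\nu(dx)}{1+s+4(x-\Delta)^2}.\tag{1}$$

*Moreover,*

$$A-\frac1r\ \ge\ \frac{s}{4r^2}\int_0^\infty e^{-rt}\,[1-C(t)]\,dt,\tag{2}$$

*where $C(t)=\mathbb E\cos[\varphi(t)-2\varphi(0)+\varphi(-t)]$ is the Hahn-echo amplitude. The equality $A=1/r$ holds if and only if the noise is frozen.*

The function $n_f$ is the response of a frozen emitter with the same weak-probe lineshape. At a fixed lineshape, therefore, any motion of the frequency makes the saturated line brighter. Agreement with the static model, as reported in Ref. [6], limits the echo decay for every stationary noise.

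We also have $n_f\le n\le 1/2$, so $n\to1/2$ as $s\to\infty$ for any fixed noise. This was noted for slow noise in Ref. [6]. The fitted plateaus of 49 and 18 kcps for pristine and annealed hBN [3] thus cannot be true asymptotes that differ through power-independent spectral diffusion alone. Other possible causes are extrapolation from a finite power range, noise that grows with power, dark states and unequal efficiencies.

Next, we bound the brightness from above.

**Theorem 2.** *For every reversible noise,*

$$n(\Delta)\ \le\ \frac{n_1(\Delta)}{1+2n_1(\Delta)}.\tag{3}$$

*In particular, $1/r\le A<1$.*

For a Lorentzian weak-probe line of full width $\Gamma_0$, the two theorems give

$$\frac{s}{2r}\,\frac{\Gamma_0+r-1}{(\Gamma_0+r-1)^2+4\Delta^2}\ \le\ n(\Delta)\ \le\ \frac s2\,\frac{\Gamma_0}{\Gamma_0^2+s\Gamma_0+4\Delta^2}.\tag{4}$$

This band cannot be narrowed. Take white dephasing with homogeneous width $\Gamma_h\in[1,\Gamma_0]$, and add a frozen Lorentzian offset of width $\Gamma_0-\Gamma_h$. The weak-probe line is the same for every $\Gamma_h$. As $\Gamma_h$ rises from 1 to $\Gamma_0$, $n$ passes continuously from the left side of (4) to the right.

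We now turn to interference. Two photons emitted after ideal excitations at times $0$ and $\tau$ have the Hong–Ou–Mandel visibility

$$V(\tau)=\mathbb E\left|\int_0^\infty e^{-t}\,e^{-i[\varphi(\tau+t)-\varphi(t)]}\,dt\right|^2 .\tag{5}$$

The family above has $V=1/\Gamma_h+O(e^{-\tau})$, and every reversible noise with this Lorentzian line has $V\ge1/\Gamma_0$. A linewidth alone therefore leaves the whole interval from about $1/\Gamma_0$ to 1 open (Table 1). For two independent, identical emitters the visibility is $1/\Gamma_0$, so the ranking of samples in Ref. [3] does apply to that use.

| hBN type | Linewidth (GHz) | $\Gamma_0$ | Allowed $V(\tau)$ | Allowed $s$ at half saturation |
|---|---|---|---|---|
| Pristine | 0.88 | 11 | 0.091 to 1 | 11 to 103 |
| Annealed | 1.15 | 14.4 | 0.070 to 1 | 14.4 to 182 |
| C-doped | 14.92 | 187 | 0.005 to 1 | 187 to $3.4\times10^4$ |

*Table 1. Ranges allowed by the linewidths of Ref. [3], treated as weak-probe Lorentzians with power-independent noise. The last column follows from (4) with $n(0)=1/4$.*

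The PLE area supplies the missing information. Define

$$q=\frac{1-A}{1-1/r}\in(0,1].$$

This is the fraction of the area lost to saturation, divided by the fraction that a noiseless emitter loses. Our main result is the following.

**Theorem 3.** *For every reversible noise, every $s>0$ and every delay $\tau\ge4$,*

$$V(\tau)\ \le\ q+e^{-(r+1)(\tau-1)/2}.\tag{6}$$

*If also $s\le63$, then*

$$V(\tau)\ \ge\ \frac{y}{1+s(1-y)},\qquad y=\exp\!\Big[-kr\,\frac{1-q}{q}\Big]-e^{-r\tau},\qquad k=\frac{2(r\tau+2)}{3(r+1)}.\tag{7}$$

Both bounds are close to the best possible. For every $s$ and $q$, there are reversible noises that approach $V=q$, so only the exponential term in (6) could be improved. For $\tau\gg1$ and $e^{-r\tau}\ll\tau(1-q)\ll1$, bound (7) becomes

$$1-V(\tau)\ \le\ \frac{2r^4}{3(r+1)}\,\tau\,(1-q)\,[1+o(1)].\tag{8}$$

A single slow, weakly coupled trap attains this coefficient. We do not claim that (7) is optimal outside this regime.

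| Excess of $A$ over $1/r$ | Lower bound on $V$ | Upper bound on $V$ |
|---|---|---|
| 0.1% | 0.979 | 1 |
| 1% | 0.818 | 0.978 |
| 10% | 0.149 | 0.761 |
| 30% | 0 | 0.278 |

*Table 2. Values of (6) and (7) for $s=1$, $T_1=2$ ns and a delay of 12.5 ns. They hold for any linewidth and lineshape.*

To apply Theorem 3, one calibrates $s$ against the laser power $P$, for example with Rabi oscillations [6]. Then $A$ is the PLE area divided by $P$, normalized to its low-power limit. Theorem 2 shows that $A\to1$ in this limit even if the noise changes with power. The theorem refers to the noise present at the chosen power, so it remains valid when the laser activates the traps. A processing step is shown to degrade interference when the upper bound after it falls below the lower bound before it.

The theorem also shows what the standard fits imply. Suppose that a Lorentzian line obeys $I=I_\infty P/(P+P_{sat})$ and $\Gamma=\Gamma_0\sqrt{1+P/P_{sat}}$ exactly, with $I_\infty$ the true plateau. This is the right side of (4), with $P/P_{sat}=s/\Gamma_0$, and it gives $A=(1+s/\Gamma_0)^{-1/2}$. Ref. [3] reports $\Gamma_0$ of order 10 in its power series for both pristine and annealed hBN. For $\Gamma_0=10$ and the parameters of Table 2, (6) gives $V<0.17$. Either these fits are only approximate, or even the pristine emitters interfere poorly at this delay. A calibrated area measurement would test this directly.

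Some limits apply. The area must include the wings of the line, and errors in $A$ and $s$ must be propagated into the bounds. The visibility refers to zero-phonon photons and ideal excitation. Power-dependent shelving, and trap switching caused by the emitter's own excitation, lie outside the model. Some restriction on the noise is also necessary for (6). A periodic frequency modulation with a random starting phase has $V=1$ at every multiple of its period, although $q<1$ by Theorem 1. Finally, we report no new measurements, and the published linewidths do not determine $q$ for the samples of Ref. [3].

In conclusion, saturated PLE spectra lie between two exact limits set by the weak-probe lineshape, and their area bounds two-photon interference from both sides. The bounds do not involve the number, positions or switching rates of the traps. They provide a count-rate test of whether annealing, doping or irradiation preserves the indistinguishability of successive photons.

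## Methods

**Frozen bound (Theorem 1):**

Let $w$ be the ground-state population minus the excited-state population, let $c$ be twice the optical coherence, and put $X=\delta-\Delta$. The Bloch equations are

$$\dot c=-(\tfrac12+iX)c+\Omega w,\qquad \dot w=1-w-\Omega\,\mathrm{Re}\,c .\tag{9}$$

If $\varphi$ is not differentiable, they are read as equations for $w$ and $ce^{i\chi}$, where $\chi=\varphi-\Delta t$. The distance between two solutions decays at least as $e^{-t/2}$. There is thus a unique bounded solution. It is stationary, and $2n=1-\mathbb Ew$. Since $\frac12\frac{d}{dt}(w^2+|c|^2)=w-w^2-\frac12|c|^2$, stationarity gives

$$\mathbb Ew=\mathbb Ew^2+\tfrac12\mathbb E|c|^2 .\tag{10}$$

Consider square-integrable functionals of the noise increments, with $\langle f,g\rangle=\mathbb E\bar fg$. Let $f_{-t}$ denote $f$ evaluated at time $-t$. The operators

$$U_tf=e^{-i[\chi(0)-\chi(-t)]}f_{-t}$$

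form a strongly continuous unitary group, so $U_t=e^{-itH}$ with $H$ self-adjoint. The spectral measure of $H$ in the constant function $1$ is $\nu$ shifted by $-\Delta$.

Integrating the first equation in (9) gives $c=\Omega(\frac12+iH)^{-1}w$ at time zero. Equation (10) then reads

$$\langle1,w\rangle=\langle w,Sw\rangle,\qquad S=1+s(1+4H^2)^{-1}.$$

In particular $n\le1/2$. Put $w_0=S^{-1}1=1-s(r^2+4H^2)^{-1}1$, so that $\langle1,w_0\rangle=1-2n_f$. Expanding the quadratic form yields the identity

$$\langle w-w_0,S(w-w_0)\rangle=\langle1,w_0\rangle-\langle1,w\rangle=2(n-n_f).$$

This proves (1). Since $S\ge1$ and $w$ is real, it also gives $2(n-n_f)\ge\|\mathrm{Im}\,w_0\|^2$. Explicitly,

$$w_0=1-\frac{s}{4r}\int_{-\infty}^{\infty}e^{i\Delta t-r|t|/2}F(t)\,dt,\qquad F(t)=e^{-i[\varphi(0)-\varphi(-t)]}.$$

Taking the imaginary part of the integral replaces $F(t)$ by $[F(t)-\overline{F(-t)}]/2i$, whose mean square is $[1-C(t)]/2$. By Parseval's identity,

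$$\int\|\mathrm{Im}\,w_0\|^2d\Delta=2\pi\Big(\frac s{4r}\Big)^2\int_0^\infty e^{-rt}[1-C(t)]\,dt .$$

Together with $\int n_f\,d\Delta=\pi s/4r$, this proves (2).

If $A=1/r$, then $C\equiv1$. By stationarity and continuity, all second differences of $\varphi$ almost surely lie in $2\pi\mathbb Z$, and hence vanish. So $\varphi$ is linear. Conversely, frozen noise gives $n=n_f$.

**Trap equations (Theorem 2):**

We first treat finite chains. Vectors are now functions of the trap configuration, and the inner product is weighted by the stationary probabilities. Write the generator as $-\Lambda$. Detailed balance makes $\Lambda$ real, symmetric and nonnegative, with $\Lambda1=0$. Put $B=1+\Lambda$ and $G=\frac12+\Lambda$.

The means of $w$ and $c$ conditional on the current configuration obey the standard stochastic Liouville equations [17]:

$$(G+iX)c=\Omega w,\qquad Bw+\Omega\,\mathrm{Re}\,c=1 .$$

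Eliminating $\mathrm{Im}\,c$ gives $\mathrm{Re}\,c=\Omega Kw$, where

$$K=\mathrm{Re}\,(G+iX)^{-1}=(G+XG^{-1}X)^{-1}$$

is real, symmetric and positive. Also $2n_1=\Omega^2\langle1,K1\rangle$. With $Q=\Omega^2B^{-1}+K^{-1}$ and $B1=1$, we find $Q\,\mathrm{Re}\,c=\Omega1$ and $2n=\Omega\langle1,\mathrm{Re}\,c\rangle$.

We obtain two variational formulas over real vectors $v$, analogous to the Dirichlet and Thomson principles for networks [18]:

$$2n=\Omega^2\langle1,Q^{-1}1\rangle=\Omega^2\max_v\big\{2\langle1,v\rangle-\langle v,Qv\rangle\big\},\tag{11}$$

$$2n=\min_v\big\{\langle v,Bv\rangle+\Omega^2\langle1-v,K(1-v)\rangle\big\}.\tag{12}$$

For (12), the minimizer solves $Bv=\Omega^2K(1-v)$. It is therefore $v=1-w$, and the minimum is $\langle1,Bv\rangle=2n$. Restricting (12) to constant $v$ gives $2n\le2n_1/(1+2n_1)$, which is (3).

**Visibility identities:**

The process $Z(t)=e^{-i[\varphi(\tau+t)-\varphi(t)]}$ is stationary. Let $M(t,\tau)=\mathbb E\,Z(t)\overline{Z(0)}$, which is symmetric in $t$ and $\tau$. This is the usual stimulated-echo correlation function [19]. Define

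$$a_t=e^{-t(\Lambda+i\delta)}1,\qquad t\ge0 .$$

By the Feynman–Kac formula, $a_t$ is the mean of $e^{-i[\varphi(t)-\varphi(0)]}$ conditional on the initial configuration. By reversibility, it is also the mean conditional on the final one. The Markov property gives

$$M(t,\tau)=\langle a_t,e^{-(\tau-t)\Lambda}a_t\rangle\qquad(0\le t\le\tau).\tag{13}$$

By symmetry, $0\le M\le1$ for all $t,\tau\ge0$.

Set $V_\rho=\rho\int_0^\infty e^{-\rho t}M(t,\tau)\,dt$. Expanding (5) gives $V=V_1$. If $\mu$ is the spectral probability measure of $Z$, then $V_\rho=\int\rho^2(\rho^2+\omega^2)^{-1}\mu(d\omega)$. With $x=\rho^2/(\rho^2+\omega^2)$, we have

$$\frac1{1+\omega^2}=\frac{x}{1+(\rho^2-1)(1-x)}.$$

For $\rho\ge1$ this is convex in $x$ and at most $x$. Jensen's inequality gives

$$\frac{V_\rho}{1+(\rho^2-1)(1-V_\rho)}\ \le\ V\ \le\ V_\rho .\tag{14}$$

Equation (13) also gives $M(t,\tau)\ge|\langle1,a_{\min(t,\tau)}\rangle|^2$. For a Lorentzian line, the right side is at least $e^{-(\Gamma_0-1)t}$, which proves $V\ge1/\Gamma_0$.

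For a function $f(\lambda)$ on the spectrum of $\Lambda$, write

$$[f]_\rho=\rho\int_0^\infty e^{-\rho t}\langle a_t,f(\Lambda)a_t\rangle\,dt .$$

This is an integral of $f$ against a positive measure. Since $\frac d{dt}\|a_t\|^2=-2\langle a_t,\Lambda a_t\rangle$, it obeys the sum rule

$$[\,1+2\lambda/\rho\,]_\rho=1 .\tag{15}$$

**Upper bound on the visibility (Eq. 6):**

Equation (12) states that, for every real $v$,

$$2n_1-2n\ \ge\ 2\Omega^2\langle v,K1\rangle-\langle v,Bv\rangle-\Omega^2\langle v,Kv\rangle .\tag{16}$$

Extend $a_t$ by $a_{-t}=\overline{a_t}$, and put $m(t)=\frac12e^{-|t|/2}$. Then $K=\int e^{i\Delta t}\hat K(t)\,dt$. Here $\hat K(t)=m(t)e^{-t(\Lambda+i\delta)}$ for $t>0$, and $\hat K(-t)$ is its complex conjugate. Thus $\|\hat K(t)\|\le m(t)$ and $\hat K(t)1=m(t)a_t$.

Choose the real trial vector

$$v=\int e^{i\Delta t}\,\xi(t)B^{-1}a_t\,dt,\qquad \xi(t)=\frac{s}{4r}e^{-r|t|/2}.$$

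A Fourier transform verifies that $\xi+\Omega^2m*\xi=\Omega^2m$. Put $h(t)^2=\langle a_t,B^{-1}a_t\rangle$. Since $B\ge1$, we have $\|B^{-1}a_t\|\le h(t)$. Parseval's identity gives

$$\int\langle v,K1\rangle\,d\Delta=2\pi\!\int \xi\,m\,h^2\,dt,\qquad \int\langle v,Bv\rangle\,d\Delta=2\pi\!\int\xi^2h^2\,dt,$$

$$\int\langle v,Kv\rangle\,d\Delta\le2\pi\!\iint\xi(t)\xi(t')\,m(t-t')\,h(t)h(t')\,dt\,dt'\le2\pi\!\int\xi\,(m*\xi)\,h^2\,dt .$$

The last step uses $2h(t)h(t')\le h(t)^2+h(t')^2$.

The integral of (16) over $\Delta$ is therefore at least $2\pi\Omega^2\int\xi mh^2dt$. Its left side equals $\pi\Omega^2(1-A)$. With $\rho=(r+1)/2$, this gives

$$1-A\ \ge\ \frac{s}{2r}\int_0^\infty e^{-\rho t}h^2\,dt=\Big(1-\frac1r\Big)\Big[\frac1{1+\lambda}\Big]_\rho .$$

Hence $[(1+\lambda)^{-1}]_\rho\le q$. For $t\le\tau-1$, equation (13) and $e^{-\lambda}\le(1+\lambda)^{-1}$ give $M(t,\tau)\le h(t)^2$. For later $t$ we use $M\le1$. Thus $V_\rho\le q+e^{-\rho(\tau-1)}$, and (14) proves (6).

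**Lower bound on the visibility (Eq. 7):**

Put $\kappa=(r-1)/2$ and

$$z=z'+iz''=(G+\kappa+iX)^{-1}1=\int_0^\infty e^{i\Delta t-rt/2}a_t\,dt,$$

with $z'$ and $z''$ real. The defining equation gives

$$Xz'=-(G+\kappa)z'',\qquad \langle1,z'\rangle=\langle z',(G+\kappa)z'\rangle+\langle z'',(G+\kappa)z''\rangle .$$

Substituting into $K^{-1}=G+XG^{-1}X$ yields

$$\langle z',K^{-1}z'\rangle=\langle1,z'\rangle-\kappa\|z'\|^2+\kappa\|z''\|^2+\kappa^2\langle z'',G^{-1}z''\rangle .$$

Fourier inversion gives $\int\langle1,z'\rangle\,d\Delta=\pi$. Because $z$ is a one-sided transform, Parseval's identity gives, for real $f$,

$$\int\langle z',f(\Lambda)z'\rangle\,d\Delta=\int\langle z'',f(\Lambda)z''\rangle\,d\Delta=\frac\pi r\,[f]_r .\tag{17}$$

Insert $v=\beta z'$ in (11), integrate over $\Delta$, and optimize the constant $\beta$. The two terms linear in $\kappa$ cancel by (17), leaving

$$\frac1A\ \le\ 1+\frac1r\Big[\frac{\Omega^2}{1+\lambda}+\frac{2\kappa^2}{1+2\lambda}\Big]_r .$$

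With $\alpha=(r+1)/2r$, this is

$$Y:=\frac{1/A-1}{r-1}\ \le\ [f]_r,\qquad f(\lambda)=\frac{\alpha}{1+\lambda}+\frac{1-\alpha}{1+2\lambda}.$$

By (15), $\mathbb E_p\,g=[(1+2\lambda/r)g]_r$ defines a probability measure $p$ on $\lambda\ge0$. Therefore $Y\le\mathbb E_p\,u$, where $u=f/(1+2\lambda/r)\in(0,1]$.

Direct division gives

$$\frac1f=1+(2-\alpha)\lambda-\frac{\alpha(1-\alpha)\lambda^2}{1+(1+\alpha)\lambda}.$$

We also have $1/f\ge1+\lambda$ and $2-\alpha+2/r=3\alpha$. Writing $1/u=1/f+(2\lambda/r)/f$, we obtain

$$\frac1u-1\ \ge\ 3\alpha\lambda+\Big(\frac2r-\alpha(1-\alpha)\Big)\lambda^2\ \ge\ 3\alpha\lambda .$$

The last step holds for $r\le8$, that is, for $s\le63$.

Since $3\alpha k=\tau+2/r$, it follows that

$$\frac{e^{-\lambda\tau}}{1+2\lambda/r}\ \ge\ e^{-3\alpha k\lambda}\ \ge\ \Phi(u),\qquad \Phi(u)=e^{-k(1/u-1)} .$$

For $\tau\ge4$ we have $k\ge2$, so $\Phi$ is increasing and convex on $(0,1]$. Jensen's inequality gives $[e^{-\lambda\tau}]_r\ge\Phi(Y)$.

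By (13), $M(t,\tau)\ge\langle a_t,e^{-\tau\Lambda}a_t\rangle$ for $t\le\tau$. For later $t$ we use $M\ge0$ and $\|a_t\|\le1$. Hence

$$V_r\ \ge\ [e^{-\lambda\tau}]_r-e^{-r\tau}\ \ge\ \Phi(Y)-e^{-r\tau}.$$

Finally, $1/Y-1=r(1-q)/q$, so the right side equals $y$. Equation (14) with $\rho=r$ proves (7).

**Limits of finite chains:**

Suppose that the phases converge in distribution as continuous paths on every finite interval. The quantities $n(\Delta)$, $n_1(\Delta)$, $M$ and $V$ are means of bounded continuous functionals of the path, with exponentially decaying memory, so they converge. Each chain has $0\le n\le n_1$, and $\int n_1\,d\Delta=\pi s/4$ for the chains and for the limit. The generalized dominated convergence theorem then shows that $A$ converges. The inequalities above therefore extend to all reversible noises.

**Optimality:**

For (6), let the emitter be noiseless with probability $q_0$, and otherwise subject to white dephasing of width $\Gamma_h$. This is the limit of rare switching between a quiet and a noisy environment. The noisy branch has $A=(1+s/\Gamma_h)^{-1/2}$ and $V\to0$ as $\Gamma_h\to\infty$. In this limit, the mixture has $q\to q_0$ and $V\to q_0$.

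For (8), take one symmetric trap with $\delta=\pm b$ and switching rate $\varepsilon/2$ in each direction. As $\varepsilon\to0$, we have $\langle a_t,\Lambda a_t\rangle=\varepsilon\sin^2bt+O(\varepsilon^2t)$.

At $\varepsilon=0$, the vector $v_0=Q^{-1}1$ satisfies $v_0=z'/r$ and $Xv_0=-z''/2$. The first-order change of $Q$ is $(1-\Omega^2)\Lambda-4X\Lambda X$. The expansion may be integrated over $\Delta$, since $Q^{-1}=O((1+\Delta^2)^{-1})$ and the derivatives of $Q$ are $O(1+\Delta^2)$. Equations (11) and (17) give

$$A-\frac1r=\frac{3s}{2r^2}\,\varepsilon\int_0^\infty e^{-rt}\sin^2bt\,dt+O(\varepsilon^2),$$

and hence

$$1-q=\frac{3(r+1)\,\varepsilon b^2}{r^2(r^2+4b^2)}+O(\varepsilon^2).$$

With $\tau=\varepsilon^{-1/2}$, equation (13) and $1-\|a_t\|^2\le2\varepsilon t$ give

$$1-V=\frac{2\varepsilon\tau b^2}{1+4b^2}\,[1+o(1)].$$

Letting $\varepsilon\to0$ and then $b\to0$, the ratio $(1-V)/[\tau(1-q)]$ tends to $2r^4/[3(r+1)]$. This is the coefficient in (8).

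**References**

[1] C. Fournier et al., Nat. Commun. 12, 3779 (2021).

[2] A. Gale et al., ACS Photonics 9, 2170 (2022).

[3] J. Horder et al., Decoherence of quantum emitters in hexagonal boron nitride, arXiv:2410.16681.

[4] J. Horder et al., Near-coherent quantum emitters in hexagonal boron nitride with discrete polarization axes, arXiv:2402.11786.

[5] C. Fournier et al., Phys. Rev. B 107, 195304 (2023).

[6] D. Gérard, S. Buil, J.-P. Hermier and A. Delteil, Crossover from inhomogeneous to homogeneous response of a resonantly driven hBN quantum emitter, arXiv:2411.07202.

[7] A. Delteil, S. Buil and J.-P. Hermier, Photon correlation Fourier spectroscopy of a B center in hBN, arXiv:2511.11428.

[8] D. Gérard et al., Resonance fluorescence and indistinguishable photons from a coherently driven B centre in hBN, arXiv:2506.16980.

[9] J. Horder et al., Pulsed coherent spectroscopy of a quantum emitter in hexagonal boron nitride, arXiv:2602.18096.

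[10] A. M. Portis, Phys. Rev. 91, 1071 (1953).

[11] A. Delteil, S. Buil and J.-P. Hermier, Phys. Rev. B 109, 155308 (2024).

[12] S. F. Bhat et al., A hybrid jump-diffusion model for coherent optical control of quantum emitters in hBN, arXiv:2601.20587.

[13] A. Thoma et al., Phys. Rev. Lett. 116, 033601 (2016).

[14] B. Kambs and C. Becher, New J. Phys. 20, 115003 (2018).

[15] R. G. DeVoe and R. G. Brewer, Phys. Rev. Lett. 50, 1269 (1983); P. R. Berman and R. G. Brewer, Phys. Rev. A 32, 2784 (1985).

[16] Y. Sagi, R. Pugatch, I. Almog, N. Davidson and M. Aizenman, Motional broadening in ensembles with heavy-tail frequency distribution, arXiv:1103.0413.

[17] R. Kubo, Adv. Chem. Phys. 15, 101 (1969).

[18] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).

[19] S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).
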